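# Massive MIMO with Quantized Arrays and Unknown Channels: Capacity and Tight Hardware Scaling Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive MIMO is affordable only if its antenna branches are cheap, which calls for coarse analog-to-digital converters (ADCs). The usual hardware scaling laws replace the ADC by additive noise and assume linear receivers. They show neither what real quantizers can deliver nor what no code can exceed. We determine, to first order, the sum capacity of the Rayleigh block-fading uplink with $N$ antennas, $K$ users, coherence length $T$, SNR $\rho$, $Q$-level ADCs and no prior channel knowledge. For $N,T\gg K\gg1$, the capacity per user is within a doubly logarithmic term of $\ln(1+\Gamma)$, where

$$
\Gamma=\frac NK\min\Big\{\frac{\rho^2T}{K},\ \rho,\ Q\sqrt\rho,\ \frac{Q^2\min(N,T)}{K}\Big\}.
$$

The upper bound holds for all codes, thresholds and phase drifts. The lower bound uses fixed uniform ADCs. The additive noise model can therefore miss half of the capacity. Moreover, at high SNR and for $N>T$, not knowing the channel costs $\ln(N/T)$ nats per user, even when the pilot overhead vanishes.

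## I. Introduction

A massive MIMO base station serves many users through a much larger number of antennas [1]. Every antenna needs its own receiver circuits, so it is important to know how poor these circuits may be. Björnson, Matthaiou and Debbah [2] addressed this question with a model of additive distortion, amplified noise and phase drifts. They showed that maximum ratio combining tolerates distortion variances that grow as $\sqrt N$, and translated this into a reduction of the ADC resolution. Their condition is sufficient, and it concerns a Gaussian substitute for the ADC. The underlying question is how much information an array of real quantizers can receive when it must also learn the channel.

Several parts of this question have been studied. Achievable rates based on linearizing the quantizer are given in [3], [4], and low-SNR expansions in [5]. Large-system analyses of particular input distributions appear in [6], [7]. In [7], the channel estimation error acts as extra noise in front of the quantizer, an effect that is also central here.

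When the channel is known, counting the cells of a hyperplane arrangement bounds the capacity [8]. Nonlinear reconstruction then has an error that decays as $K/(NQ)$ without noise [9], [10], and the transition to the noisy one-bit case is described in [11].

The closest capacity results are those of Yang and Combes [12], [13], who let $N\to\infty$ with the other parameters fixed. For one-bit ADCs with a known channel, they obtain the exact asymptotics, including the $\sqrt\rho$ behavior. Their one-bit analysis without channel knowledge concentrates on $K\ge T$. To our knowledge, no matching bounds covering all SNRs and resolutions were available for an unknown channel with $N,T\gg K$. The main contributions are as follows.

- We prove that, for $N\ge T$, no code can exceed about $\ln(NTQ^2/K^2)$ nats per user, however high the SNR. Revealing the channel to the receiver cannot give this bound. The proof controls the output law for every input matrix without evaluating Gaussian orthant probabilities.
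- We construct a pilot-based scheme with fixed uniform ADCs that attains $\ln(1+\Gamma)$, up to the stated gap, in every regime.
- We obtain a hardware scaling law that is both necessary and sufficient to first order, and we derive its consequences for the circuits.

Section II gives the model and Section III the capacity results. Section IV treats circuit design, Section V gives an illustration, and Section VI concludes. Proofs are in the appendices.

*Notation:* Rates are in nats per channel use. The symbol $c$ denotes a positive universal constant whose value may change, and $\asymp$ means equality up to such constants. For a matrix, $\|\cdot\|$ is the spectral norm. For an index set $\mathcal B$, a subscript $\mathcal B$ selects rows, or the principal submatrix in the case of a covariance.

## II. System Model with Quantizing Hardware

In channel use $t\in\{1,\dots,T\}$ of a block, the $K$ single-antenna users send $\mathbf x_t\in\mathbb C^K$. Antenna $n\in\{1,\dots,N\}$ outputs

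$$
y_{nt}=q_{nt}(z_{nt}),\qquad z_{nt}=\mathbf x_t^{T}\mathbf h_n+w_{nt}. \tag{1}
$$

The channels $\mathbf h_n\sim\mathcal{CN}(\mathbf 0,\mathbf I_K)$ and noise samples $w_{nt}\sim\mathcal{CN}(0,\sigma^2)$ are independent, and are redrawn in every block. No terminal knows their realizations. Each user satisfies $\sum_t\mathbb E|x_{tk}|^2\le T/K$ in each block, so $\rho=1/\sigma^2$ is the total SNR per antenna. We write $\mathbf X$ for the $T\times K$ matrix with rows $\mathbf x_t^T$, and $\mathbf Y$ for all outputs of a block.

Let $Q=2^b$ with $b\ge1$. A front end is *admissible* if the following conditions hold.

1. Each map $q_{nt}$ takes at most $Q^2$ values.
2. Each $q_{nt}$ is constant on the connected components of $\mathbb C\setminus\mathcal L_{nt}$, where $\mathcal L_{nt}$ is a union of at most $2Q$ lines.
3. The maps may be random, with any dependence over antennas and time, but are independent of the messages, channels and noise.

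This includes $b$-bit ADCs on the I and Q rails with arbitrary thresholds or dither. It allows phase drifts from common or separate oscillators, gain errors, I/Q imbalance and monotone nonlinearities on each rail. It excludes thresholds that adapt to the received samples.

Let $C$ be the supremum of the sum capacity over admissible front ends. Define $\Gamma$ as in the abstract, and put

$$
\Theta=\frac NK\,\frac TK\,Q(1+\rho),\qquad \lambda=\ln\Theta,\qquad L=5\sqrt\lambda .
$$

We assume throughout that $N,T\ge K$ and

$$
\min\{K,\ N/K,\ T/K\}\ge c_0\lambda^3, \tag{2}
$$

where $c_0$ is a sufficiently large universal constant. This is our meaning of $N,T\gg K\gg1$. It allows polynomial growth of all parameters, as well as $K\to\infty$ with large fixed ratios $N/K$ and $T/K$.

## III. Performance Analysis

### A. Channel Prediction from Quantized Pilots

For the lower bound, all antennas use the same uniform quantizer $q$. Put

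$$
A=L\sqrt{1+\sigma^2},\qquad \Delta=2A/Q .
$$

Each rail divides $[-A,A]$ into $Q$ equal cells, clips to this interval, and outputs the cell midpoint.

For an integer $S\ge1$, let $\mathcal X\subset\mathbb C^K$ consist of the vectors whose real and imaginary entries all lie in

$$
\Big\{\pm\frac{S+i}{2S\sqrt{2K}}:\ i=1,\dots,S\Big\}.
$$

Then $|x_k|^2\le1/K$ and $1/2\le\|\mathbf x\|\le1$ on $\mathcal X$. A block has three phases.

1. Each user in turn sends the symbol $1$ for $n_1$ channel uses, where $n_1$ is the largest odd integer not exceeding $T/(K\lambda)$. Antenna $n$ takes the majority sign on each rail and obtains $g_{nk}\in\{\pm1\pm\imath\}$ for user $k$.
2. The users send $T_2=\lceil T/\lambda\rceil$ known pilot vectors, drawn independently and uniformly from $\mathcal X$. These form the rows of a matrix $\mathbf P$.
3. The remaining channel uses carry independent data vectors, uniform on $\mathcal X$.

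The power constraint is met. The receiver draws $\tilde{\mathbf h}_n$ from the posterior of $\mathbf h_n$ given $\mathbf P$ and that antenna's outputs in the first two phases. We omit $n$ when considering one antenna.

**Lemma 1.** *Let $\mathbf x$ be a data vector and let $w,\tilde w$ be fresh independent noise samples. Then*

$$
\mathbb E\big|q(\mathbf x^T\mathbf h+w)-q(\mathbf x^T\tilde{\mathbf h}+\tilde w)\big|^2\le c\lambda^4V,\qquad V=\sigma^2+\sigma\Delta+\Delta^2\frac KT .
$$

*Proof:* See Appendix B.

At high SNR this prediction error is much smaller than the quantization error, which has order $\Delta^2$. Most of the distortion can therefore be predicted and removed.

### B. Achievable Rates

**Theorem 1.** *With the quantizer $q$ and independent encoders, the sum rate $K[\ln(1+\Gamma)-c\ln\lambda]$ is achievable.*

*Proof:* See Appendix C.

The receiver repeatedly subtracts predicted ADC outputs from the observed ones and combines the differences. This resembles the gradient method of [10], with the unknown channel replaced by its signs in the combiner and by a posterior sample in the predictor.

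### C. Upper Bounds for Arbitrary Codes and Front Ends

Both results below hold for every admissible front end, even if the users cooperate and the receiver knows the maps $q_{nt}$.

**Lemma 2.** *Every achievable sum rate is at most*

$$
K\ln\Big(1+\frac NK\min\Big\{\frac{\rho^2T}{K},\ \rho,\ Q\sqrt\rho,\ \frac{Q^2N}{K}\Big\}\Big)+cK\ln\lambda .
$$

*The last three terms in the minimum remain valid if the receiver knows the channel.*

*Proof:* See Appendix D.

These terms have known counterparts. The first is the familiar low-SNR training penalty [14], and the last two appear in [8], [10]–[12]. Together they are not tight when $N>T$. The following theorem supplies the missing bound and is the main step of the paper.

**Theorem 2.** *If $N\ge T$, then, at every SNR satisfying (2), every achievable sum rate is at most*

$$
K\Big[\ln\frac{NTQ^2}{K^2}+6\ln\lambda+c\Big].
$$

*Proof:* See Appendix E.

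The intuition is that $T$ quantized samples determine a channel only to relative accuracy $\varepsilon\approx K/(TQ)$. A sample responds to small input changes only if it lies within $\varepsilon$ of a threshold. This has probability about $Q\varepsilon$, and such a sample carries Fisher information about $\varepsilon^{-2}$. Each antenna thus contributes $Q/\varepsilon\approx Q^2T/K$.

This reasoning fails for nearly dependent input vectors. For example, repeating a symbol cancels the channel uncertainty. The proof must show that no code can profit from such dependencies.

### D. Capacity and Hardware Scaling Laws

Combining Theorem 1, Lemma 2 and Theorem 2 gives our main result.

**Theorem 3.** *Under (2),*

$$
\Big|\frac CK-\ln(1+\Gamma)\Big|\le c\ln\ln\Theta .
$$

**Corollary 1 (scaling law).** *Let $K\asymp N^{z_1}$, $T\asymp N^{z_2}$, $\rho\asymp N^{z_3}$ and $Q\asymp N^{z_4}$, where $0<z_1<\min(1,z_2)$, $z_3\in\mathbb R$ and $z_4\ge0$. Then, as $N\to\infty$,*

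$$
\frac{C}{K\ln N}\to\Big[1-z_1+\min\Big\{2z_3+z_2-z_1,\ z_3,\ z_4+\frac{z_3}2,\ 2z_4+\min(1,z_2)-z_1\Big\}\Big]^+ .
$$

*Proof:* Here $\lambda=O(\ln N)$, so (2) holds for large $N$ and Theorem 3 applies. ∎

**Corollary 2 (cost of not knowing the channel).** *Let $C_{\rm csi}$ be the capacity when the receiver knows the channel. It satisfies Theorem 3 with $\Gamma$ replaced by*

$$
\Gamma_{\rm csi}=\frac NK\min\{\rho,\ Q\sqrt\rho,\ Q^2N/K\}.
$$

*In particular, if $N\ge T$ and $\rho\ge(QN/K)^2$, then*

$$
(C_{\rm csi}-C)/K=\ln(N/T)+O(\ln\lambda).
$$

*Proof:* The upper bound on $C_{\rm csi}$ is in Lemma 2. The lower bound is given at the end of Appendix C. ∎

This loss persists when $K/T\to0$, so it is not a pilot overhead. When quantization dominates, doubling the array adds two bits per user to the capacity formula while $N<T$, and one bit afterwards.

## IV. Using the Scaling Law in Circuit Design

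The statements in this section concern $\Gamma$. They carry over to rates up to the gap in Theorem 3.

### A. Analog-to-Digital Converter

Suppose the ADC is replaced by independent Gaussian noise of variance $(1+\sigma^2)/Q^2$, in the spirit of [2]. The effective SNR per user is then at most $(N/K)\min\{\rho,Q^2\}$, even with a known channel. A target value $\gamma$ appears to require $Q\ge\sqrt{\gamma K/N}$.

For real ADCs, suppose the first two terms of $\Gamma$ permit the target. Then $\Gamma\ge\gamma$ holds exactly when

$$
Q\ge\max\Big\{\frac{\gamma K}{N\sqrt\rho},\ K\sqrt{\frac{\gamma}{N\min(N,T)}}\Big\}. \tag{3}
$$

Thus each doubling of the array saves a full bit of resolution, until the second term dominates with $N>T$. It then saves half a bit.

Under the power model of [2], the ADCs consume power proportional to $NQ^2$. Replacing $(N,Q)$ by $(NQ^2/4,\,2)$ keeps this power fixed and lowers no term of $\Gamma$. If only ADC power is counted, one-bit converters are therefore optimal to first order.

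### B. Low Noise Amplifier

The noise figure enters through $\rho$. Lowering the noise continues to help after it has fallen below the quantization step. In the range

$$
Q^2\le\rho\le\big(Q\min(N,T)/K\big)^2,
$$

each 3 dB gains half a bit per user. Above this range, a better amplifier gives no first-order gain.

### C. Local Oscillator

The upper bounds allow any signal-independent phase process, so no oscillator architecture can improve on $\Gamma$. The lower bound assumes that the phases are stable within a block.

## V. Numerical Illustration

The table evaluates the limit of the capacity per user divided by $\ln N$, for one-bit ADCs and $K=N^{1/4}$. The entries come from the formulas above, not from simulation.

| $T$ | $\rho$ | Additive noise model | Unknown channel | Known channel |
|---|---|---|---|---|
| $N^{1/2}$ | $1$ | 3/4 | 3/4 | 3/4 |
| $N^{1/2}$ | $N^{1/4}$ | 3/4 | 7/8 | 7/8 |
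| $N^{1/2}$ | $N^{3/2}$ | 3/4 | 1 | 3/2 |
| $N$ | $N^{3/2}$ | 3/4 | 3/2 | 3/2 |

The additive model has the right exponent at fixed SNR, but gives half the capacity in the last row. In the third row, it and the known-channel bound err in opposite directions.

## VI. Conclusion

We have determined the first-order capacity of the quantized massive MIMO uplink without prior channel knowledge. A single expression shows which of training, thermal noise, resolution, array size and coherence length limits the rate.

The result has limits. The constants are large, so it describes scaling and does not give accurate rates for small systems. Condition (2) excludes very few users and blocks comparable in length to $K$. We treat one cell with i.i.d. fading, and we do not bound the complexity of the receiver. A matching lower bound under strong phase drifts remains open.

## Appendix A: Useful Facts

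Call an event *rare* if its probability is at most $c\Theta^{-10}$. Note that $e^{-L^2}=\Theta^{-25}$. By (2), $\lambda$ is large, and events of probability $e^{-cK}$ or $2e^{-\lfloor K/\lambda^2\rfloor}$ are rare.

**(F1)** If $\xi\sim\mathcal{CN}(\mu,r^2)$ and $\mathcal L$ is a union of at most $2Q$ lines, then

$$
\Pr\{\operatorname{dist}(\xi,\mathcal L)\le s\}\le3Qs/r .
$$

Indeed, each real projection of $\xi$ has density at most $1/(\sqrt\pi r)$.

**(F2)** Let $\mathbf y,\mathbf y'$ consist of $j$ symbols from alphabets of size at most $Q^2$. If their average disagreement probability is at most $p$, where $p\ge\Theta^{-10}$, then $H(\mathbf y|\mathbf y')\le cj\lambda p$. This is Fano's inequality and concavity.

**(F3)** We use two standard matrix bounds [15, Cor. 5.35 and Thm. 5.39].

- A matrix with at most $K$ rows and $K$ i.i.d. circular Gaussian columns of covariance $\preceq(9d^2/K)\mathbf I$ has norm at most $cd$, except with probability $e^{-K}$.
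- The pilot matrix satisfies $\|\mathbf P\mathbf a\|^2\ge c(T_2/K)\|\mathbf a\|^2$ for all $\mathbf a$, except on a rare event. To see this, apply the real theorem to $[\operatorname{Re}\mathbf P,\,-\operatorname{Im}\mathbf P]$, whose entries are i.i.d., centered and bounded.

**(F4)** Let $\mathbf y_n$ be the outputs of antenna $n$. If $U$ is generated from $\mathbf X$ alone, conditional independence of the antennas gives

$$
I(\mathbf X;\mathbf Y)\le I(\mathbf X;U)+\sum_nI(\mathbf X;\mathbf y_n|U).
$$

Each conditional information is at most the expected divergence from any reference law that depends only on $U$. This is the covering argument of [16].

**(F5)** For the uniform quantizer, let $z$ be a mixture of laws $\mathcal{CN}(0,r^2)$ with $r^2\ge(1+\sigma^2)/4$. Suppose $|z-z'|\le s$ outside a rare event. Then

$$
\Pr\{q(z)\ne q(z')\}\le12Ls/\Delta+c\Theta^{-10},
$$

$$
\mathbb E|q(z)-q(z')|^2\le cL(s^2+s\Delta)+\sigma^2 .
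$$

The first bound follows from (F1). For the second, use $|q(z)-q(z')|\le|z-z'|+2\Delta$. Rare events contribute at most $cA^2\Theta^{-10}\le\sigma^2$.

## Appendix B: Proof of Lemma 1

Denote the two quantized outputs in the lemma by $y$ and $\tilde y$. We bound first how often they differ and then by how much.

**Probability of a difference.** We use the entropy argument for posterior prediction in [17]. Given $\mathbf x$, $\mathbf P$ and the training outputs, $y$ and $\tilde y$ are i.i.d. Since $1-\sum_ip_i^2\le-\sum_ip_i\ln p_i$, the probability that they differ is at most their conditional entropy.

Let $\mathbf y_P$ be the outputs of Phase 2. The data vector is exchangeable with the pilots, and conditioning reduces entropy. Hence

$$
\Pr\{y\ne\tilde y\}\le H(\mathbf y_P|\mathbf P)/T_2 .
$$

Let $[\mathbf h]$ be obtained by rounding each real coordinate of $\mathbf h$ to a multiple of $\sigma$. Its entropy is at most $cK\lambda$. Hoeffding's inequality gives $|\mathbf x^T\mathbf h+w-\mathbf x^T[\mathbf h]|\le cL\sigma$ outside a rare event. By (F5) and (F2),

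$$
H(y|\mathbf x,[\mathbf h])\le c\lambda^2(\sigma/\Delta+K/T).
$$

Since $H(\mathbf y_P|\mathbf P)\le H([\mathbf h])+T_2H(y|\mathbf x,[\mathbf h])$, we obtain

$$
\Pr\{y\ne\tilde y\}\le c\lambda^2(\sigma/\Delta+K/T). \tag{4}
$$

**Size of a difference.** Each entry of $\mathbf P\mathbf h-\mathbf y_P$ has fourth moment at most $cA^4$. Its modulus is at most $\Delta+L\sigma$ except with probability $c\Theta^{-25}$. By Cauchy–Schwarz, the expected excess of its squared modulus over $(\Delta+L\sigma)^2$ is at most $cA^2\Theta^{-12}$. Markov's inequality now gives

$$
\|\mathbf P\mathbf h-\mathbf y_P\|^2\le2T_2(\Delta+L\sigma)^2
$$

outside a rare event. The same holds for $\tilde{\mathbf h}$, which has the same joint law with $(\mathbf P,\mathbf y_P)$.

By (F3), $\|\mathbf h-\tilde{\mathbf h}\|^2\le cK(\Delta+L\sigma)^2$ outside a rare event. Hoeffding's inequality over the independent vector $\mathbf x$ then gives $|y-\tilde y|\le c\lambda(\Delta+\sigma)$ outside a rare event. Combining this with (4),

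$$
\mathbb E|y-\tilde y|^2\le c\lambda^4(\Delta+\sigma)^2\min\{1,\ \sigma/\Delta+K/T\}+\sigma^2\le c\lambda^4V .\qquad∎
$$

## Appendix C: Proof of Theorem 1

The claim is trivial if $\Gamma<\lambda^7$. Otherwise take $S=\lfloor\sqrt{\Gamma/\lambda^7}\rfloor$. Consider one data vector $\mathbf x$, and temporarily reveal $R=\|\mathbf x\|$ to the receiver. Let $\mathcal X_R$ be the set of vectors in $\mathcal X$ of norm $R$.

**Step 1: The combiner is nearly linear in the mean.** Put $\bar g=\mathbb E[g_k|h_k]$. On a rail with channel value $a$, each sign observed in Phase 1 has mean $\operatorname{erf}(a/\sigma)$. The majority of $n_1$ independent signs of mean $\mu\ge0$ has mean $\asymp\min\{1,\sqrt{n_1}\mu\}$. Thus the corresponding rail of $\bar g$ has the sign of $a$ and magnitude $\asymp\min\{1,|a|\sqrt{n_1\rho}\}$. It follows that $\beta=\mathbb E[g_k^*h_k]$ is positive and

$$
\beta^2\asymp\min\Big\{1,\frac{\rho T}{K\lambda}\Big\},\qquad \mathbb E\big[|\bar g|(1+|h_k|)^2\big]\le c\beta. \tag{5}
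$$

Define $F(\mathbf x)=\mathbb E[\mathbf g^*q(\mathbf x^T\mathbf h+w)]$, with $\mathbf g^*$ the entrywise conjugate. Put $v=R^2+\sigma^2$ and $\bar q(\mu,s)=\mathbb E\,q(\mathcal{CN}(\mu,s))$. On $\mathcal X_R$ we have $F_k(\mathbf x)=f(x_k)$, where

$$
f(\zeta)=\mathbb E\big[\bar g^*\,\bar q(\zeta h_k,\ v-|\zeta|^2)\big],\qquad|\zeta|\le K^{-1/2}.
$$

The real differential of $\bar q(\cdot,v)$ at zero is multiplication by $\alpha=\mathbb E[\xi q(\xi)]/\mathbb E\xi^2$. Here $\xi\sim\mathcal N(0,v/2)$, and $q$ acts on one rail. Since $\xi q(\xi)\ge\xi^2/2$ for $|\xi|\le A$, and $\xi q(\xi)\ge0$ always, we have $\alpha\ge1/4$.

In the relevant range, $s\asymp1+\sigma^2$. Differentiating the Gaussian kernel shows that $\partial_\mu^2\bar q$, $\partial_s\bar q$ and $\partial_s\partial_\mu\bar q$ are bounded by $cA/s\le cL$. By the chain rule and (5), the differential of $f$ differs from multiplication by $\alpha\beta$ by at most $c\beta L/\sqrt K\le\alpha\beta/8$. Consequently, for $\mathbf x,\mathbf x'\in\mathcal X_R$,

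$$
\Big\|\frac{F(\mathbf x)-F(\mathbf x')}{\alpha\beta}-(\mathbf x-\mathbf x')\Big\|\le\frac18\|\mathbf x-\mathbf x'\|. \tag{6}
$$

**Step 2: Successive refinement.** Form $\lceil2\lambda\rceil$ disjoint groups of $n_0=\lfloor N/\lceil2\lambda\rceil\rfloor$ antennas. Start from a fixed point $\hat{\mathbf x}_0\in\mathcal X_R$. Let $\hat{\mathbf x}_{j+1}$ be the point of $\mathcal X_R$ nearest to

$$
\hat{\mathbf x}_j+\frac1{\alpha\beta n_0}\sum_{n\in\text{group }j}\mathbf g_n^*\big(y_n-q(\hat{\mathbf x}_j^T\tilde{\mathbf h}_n+\tilde w_n)\big),
$$

where the receiver generates the noise samples $\tilde w_n$.

Given $\mathbf P$, the pairs $(\mathbf g_n,\tilde{\mathbf h}_n)$ and $(\mathbf g_n,\mathbf h_n)$ have the same law, and this law does not depend on $\mathbf P$. Given $(\mathbf P,\mathbf x,\hat{\mathbf x}_j)$, the summands are therefore i.i.d. with mean $F(\mathbf x)-F(\hat{\mathbf x}_j)$.

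Put $e_j=\mathbb E\|\mathbf x-\hat{\mathbf x}_j\|^2$. Insert $q(\mathbf x^T\tilde{\mathbf h}_n+\tilde w_n)$ between the two quantized outputs. Lemma 1 and (F5), with $s=L\|\mathbf x-\hat{\mathbf x}_j\|$, bound the second moment of their difference by

$$
c\big(\lambda^4V+\lambda^{3/2}e_j+\lambda\Delta\sqrt{e_j}\big).
$$

Taking the nearest point at most doubles the error norm, and $\|\mathbf g_n\|^2=2K$. With $\kappa=K\lambda/(N\beta^2)$, inequality (6) gives

$$
e_{j+1}\le\frac{e_j}{16}+c\kappa\big(\lambda^4V+\lambda^{3/2}e_j+\lambda\Delta\sqrt{e_j}\big).
$$

If $\rho T\ge K\lambda$, then $\kappa\le cK\lambda/N$. Otherwise $\rho<1$ and $\kappa\le c\lambda^2/\Gamma$. In both cases $c\kappa\lambda^{3/2}\le1/8$. The arithmetic–geometric mean inequality then yields

$$
e_{j+1}\le e_j/2+c\lambda^4\kappa V+c\lambda^2\kappa^2\Delta^2 .
$$

If $\rho\ge1$, then $\beta\asymp1$ and $\Delta\le cL/Q$, so

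$$
\kappa V+\kappa^2\Delta^2\le c\lambda^3\Big[\frac KN\Big(\frac1\rho+\frac1{Q\sqrt\rho}+\frac K{Q^2T}\Big)+\frac{K^2}{N^2Q^2}\Big]\le\frac{c\lambda^3}\Gamma .
$$

If $\rho<1$, then $V,\Delta^2\le c\lambda\sigma^2$ and $\kappa\sigma^2\le c\lambda^2/\Gamma$, which gives the same bound. Since $e_0\le4$ and $\Gamma\le\Theta$, the final estimate satisfies

$$
\mathbb E\|\mathbf x-\hat{\mathbf x}\|^2\le c\lambda^7/\Gamma\le c/S^2 .
$$

**Step 3: The rate.** The vector $2S\sqrt{2K}(\mathbf x-\hat{\mathbf x})$ has $2K$ integer real coordinates and total second moment at most $cK$. Its entropy is therefore at most $cK$. The norm $R$ takes at most $8KS^2$ values, so $H(R)\le cK$. Thus $H(\mathbf x|\mathbf Y,\mathbf P)\le cK$ without any side information.

The data vectors are independent, each with entropy $K\ln(4S^2)$. Training occupies at most $3T/\lambda$ channel uses, and $\ln\Gamma\le\lambda$. Hence

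$$
I(\mathbf X;\mathbf Y|\mathbf P)\ge KT\big[\ln(1+\Gamma)-c\ln\lambda\big].
$$

Some fixed $\mathbf P$ attains this bound. The users' inputs are independent, so the multiple-access coding theorem, applied to blocks, proves the claim. ∎

If the channel is known, take $\tilde{\mathbf h}=\mathbf h$ and let $\mathbf g$ contain the signs of its rails. Then $\beta\asymp1$, and (F5) replaces Lemma 1 with $V=\sigma^2+\sigma\Delta$. The same steps, with $\Gamma_{\rm csi}$ in place of $\Gamma$, give the lower bound in Corollary 2.

## Appendix D: Proof of Lemma 2

**Reductions, also used in Appendix E.** Reveal and fix the maps $q_{nt}$. The channel is then memoryless across blocks. By Fano's inequality, it suffices to bound $I(\mathbf X;\mathbf Y)/T$ for one block and an arbitrary input law. Rescale so that $\sigma=1$ and $\mathbb E\|\mathbf X\|_F^2\le T\rho$.

Replace by zero each row with $\|\mathbf x_t\|^2>\Theta^3$. The expected fraction of affected rows is at most $\Theta^{-2}$. By (F2), this lowers the mutual information by at most $cNT\lambda\Theta^{-2}\le cKT$, with or without channel knowledge. We may thus assume that

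$$
\|\mathbf x_t\|^2\le\Theta^3\quad\text{for all }t. \tag{7}
$$

**The term $\rho$.** Reveal the channel and remove the quantizers. The Gaussian entropy bound and concavity of $\ln\det$ give $I(\mathbf X;\mathbf Y)\le KT\ln(1+N\rho/K)$.

**The term $\rho^2T/K$.** Remove the quantizers. Put $\gamma=1+N\rho^2T/K^2$ and $s=\rho/(K\gamma)$. Let $\hat{\mathbf X}=\mathbf X+\sqrt s\,\mathbf G$, where $\mathbf G$ has i.i.d. $\mathcal{CN}(0,1)$ entries. Then $I(\mathbf X;\hat{\mathbf X})\le KT\ln(1+\gamma)$.

Write $\boldsymbol\Sigma=\mathbf I+\mathbf X\mathbf X^H$, define $\hat{\boldsymbol\Sigma}$ in the same way from $\hat{\mathbf X}$, and put $\mathbf D=\boldsymbol\Sigma-\hat{\boldsymbol\Sigma}$. The symmetrized divergence between the corresponding Gaussian laws is

$$
\operatorname{tr}(\hat{\boldsymbol\Sigma}^{-1}\mathbf D\boldsymbol\Sigma^{-1}\mathbf D)\le\|\mathbf D\|_F^2 .
$$

Moreover,

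$$
\mathbb E\|\mathbf D\|_F^2\le2sT^2\rho+s^2KT(K+T)\le4sT^2\rho\le4KT/N .
$$

By (F4), $I(\mathbf X;\mathbf Y)\le KT[\ln(1+\gamma)+4]$.

**The terms $Q\sqrt\rho$ and $Q^2N/K$.** Reveal the channel. It now suffices to sum the mutual informations of the individual channel uses.

For one input $\mathbf x$, reveal the smallest power of two $r$ with $r^2\ge1+\|\mathbf x\|^2$. By (7), $H(r)\le\ln(c\lambda)$. Condition on $r$, put $\tau=K/(NQ\lambda^{3/2})$, and choose $d>0$ with $\min(d,d^2)=\tau r$. Also reveal

$$
\hat{\mathbf x}=\mathbf x+\mathcal{CN}(\mathbf 0,d^2\mathbf I/K),
$$

with the added noise independent of everything else. This costs at most $K\ln(1+r^2/d^2)$.

At one antenna, let $e=(\hat{\mathbf x}-\mathbf x)^T\mathbf h$. Outside a rare event, $|e|^2\le2d^2L^2$ and $|w|\le L$. Consider the event

$$
\mathcal E=\{\operatorname{dist}(\hat{\mathbf x}^T\mathbf h,\mathcal L)\le2L(1+d)\},
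$$

which the receiver can evaluate. Off $\mathcal E$, the output equals the quantization of $\hat{\mathbf x}^T\mathbf h$, except rarely. By (F2), this case contributes at most $cK/N$.

By (F1), $\Pr(\mathcal E)\le24QL(1+d)/r+c\Theta^{-10}$. On $\mathcal E$, the contribution is at most $2\ln Q\cdot\Pr(\mathcal E)$. Using the divergence between unquantized Gaussians, it is also at most

$$
\mathbb E[|e|^21_{\mathcal E}]\le2d^2L^2\Pr(\mathcal E)+cd^2\Theta^{-5}.
$$

Use the first bound when $d>1$ and the second otherwise. The total contribution of one antenna is then at most

$$
c\lambda^{3/2}Q\min(d,d^2)/r+cK/N\le cK/N .
$$

Finally, $r^2/d^2=\min\{\tau^{-2},r/\tau\}$, and the time average of $\mathbb Er$ is at most $2\sqrt{1+\rho}$. Jensen's inequality bounds the rate per user by

$$
\ln\big(1+\min\{\tau^{-2},\ 2\sqrt{1+\rho}/\tau\}\big)+c .
$$

This gives both terms. For $\rho<1$, the term $Q\sqrt\rho$ already follows from the term $\rho$. ∎

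## Appendix E: Proof of Theorem 2

Use the reductions of Appendix D, and put $\boldsymbol\Sigma=\mathbf I+\mathbf X\mathbf X^H$ and

$$
m=\Big\lfloor\frac K{\lambda^2}\Big\rfloor,\qquad\varepsilon=\frac m{200\,TQL},\qquad d=\frac\varepsilon{20}\sqrt{\frac TN}\le\frac\varepsilon{20}.
$$

Call a vector *sparse* if it has at most $m+1$ nonzero entries.

We first describe $\mathbf X$ so that every sparse combination of its rows has small *relative* error. This handles nearly dependent inputs. We then show that a small change of the channel and noise can imitate this error at each antenna.

### 1. Describing all sparse combinations at once

The next construction is an approximate optimal design [18], obtained by the determinant-doubling argument used in [19].

**Lemma 3.** *There is a fixed family of at most $e^{cKT}$ positive definite $T\times T$ matrices with the following property. For every $\mathbf X$ satisfying (7), some member $\mathbf M$ satisfies*

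$$
\operatorname{tr}(\mathbf M\boldsymbol\Sigma)\le cT\lambda,\qquad\mathbf v^H\mathbf M^{-1}\mathbf v\le9\,\mathbf v^H\boldsymbol\Sigma\mathbf v\quad\text{for all sparse }\mathbf v. \tag{8}
$$

*Proof:* Put $D=2\Theta^3$, so that $\Sigma_{tt}\le D$, and put $\delta^2=1/(8D(m+1))$. Let $\mathcal V$ be the set of sparse vectors of norm at most one whose real and imaginary entries are multiples of $\delta$. A volume comparison gives at most $(cD)^{m+1}$ such vectors on each support of size $m+1$. There are at most $(eT/m)^{m+1}$ supports, so $\ln|\mathcal V|\le cm\lambda$.

Start with $\mathbf M=\mathbf I/D$. As long as some $\mathbf v\in\mathcal V$ has $\mathbf v^H\boldsymbol\Sigma\mathbf v\le1$ and $\mathbf v^H\mathbf M^{-1}\mathbf v>1$, add $\mathbf v\mathbf v^H$ to $\mathbf M$. Each step at least doubles the determinant. After $j$ steps,

$$
2^j\le\det(D\mathbf M)\le(1+jD/T)^T .
$$

The process therefore stops with $j\le cT\lambda$, and $\operatorname{tr}(\mathbf M\boldsymbol\Sigma)\le T+j$. The number of possible outcomes is at most $e^{cTm\lambda^2}\le e^{cKT}$.

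Write $\|\mathbf v\|_{\mathbf B}^2=\mathbf v^H\mathbf B\mathbf v$, and take a sparse $\mathbf v$ with $\|\mathbf v\|_{\boldsymbol\Sigma}=1/2$. Round its real coordinates independently and without bias to adjacent multiples of $\delta$, obtaining $\mathbf v'$. Then

$$
\mathbb E\|\mathbf v-\mathbf v'\|_{\boldsymbol\Sigma}^2\le2D\delta^2(m+1)=1/4 .
$$

Since $\mathbf M^{-1}\preceq D\mathbf I$, we also have $\|\mathbf v-\mathbf v'\|^2_{\mathbf M^{-1}}\le1/4$ for every outcome.

Some outcome thus has $\|\mathbf v'\|_{\boldsymbol\Sigma}\le1$. It belongs to $\mathcal V$ because $\boldsymbol\Sigma\succeq\mathbf I$. The stopping rule gives $\|\mathbf v'\|_{\mathbf M^{-1}}\le1$, so $\|\mathbf v\|_{\mathbf M^{-1}}\le3/2$. Scaling proves (8). ∎

Fix a rule for choosing $\mathbf M=\mathbf M(\mathbf X)$. With $\mathbf G$ an independent matrix of i.i.d. $\mathcal{CN}(0,1)$ entries, set

$$
\hat{\mathbf X}=\mathbf X+\mathbf E,\qquad\mathbf E=\frac d{\sqrt K}\mathbf M^{-1/2}\mathbf G .
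$$

Given $\mathbf M$, multiplication by $\mathbf M^{1/2}$ turns this into a white Gaussian channel. By (8),

$$
I(\mathbf X;\mathbf M,\hat{\mathbf X})\le cKT+KT\ln(1+c\lambda/d^2). \tag{9}
$$

### 2. Imitating the description error

Fix an antenna, with outputs $\mathbf y$ and boundary sets $\mathcal L_t$. Let $P_{\hat{\mathbf X}}$ be its output law when the input is $\hat{\mathbf X}$.

**Lemma 4.** *For every $\mathbf X$ satisfying (7), one can construct $\mathbf y'$ jointly with $(\mathbf y,\mathbf E)$ so that each event $\{y'_t\ne y_t\}$ is rare and*

$$
\mathbb E_{\mathbf E}\,D\big(P_{\mathbf y'|\mathbf X,\mathbf E}\,\big\|\,P_{\hat{\mathbf X}}\big)\le36\,md^2/\varepsilon^2 .
$$

*Proof:* Let $\mathbf F=[\mathbf X,\ \mathbf I_T]$, with rows $\mathbf f_t$, and stack $\mathbf h$ and $\mathbf w$ into $\mathbf u$. Then $\mathbf z=\mathbf F\mathbf u$ and $\mathbf F\mathbf F^H=\boldsymbol\Sigma$. Split

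$$
\mathbf u=\mathbf u_0+\varepsilon\mathbf u_1,
$$

where $\mathbf u_0\sim\mathcal{CN}(\mathbf 0,(1-\varepsilon^2)\mathbf I)$ and $\mathbf u_1\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ are independent.

**Step 1: Select the ambiguous samples.** This step is in the spirit of sample compression [20]. Start with $\mathcal B=\emptyset$ and go through $t=1,\dots,T$. Let $r_t$ be the distance from $\mathbf f_t$ to the row space of the current $\mathbf F_{\mathcal B}$. Let

$$
\mu_t=\mathbf f_t\mathbf u_0+\mathbf f_t\mathbf F_{\mathcal B}^H\boldsymbol\Sigma_{\mathcal B}^{-1}(\mathbf z_{\mathcal B}-\mathbf F_{\mathcal B}\mathbf u_0).
$$

If $|\mathcal B|<m$ and $\operatorname{dist}(\mu_t,\mathcal L_t)\le2L\varepsilon r_t$, read $z_t$ and add $t$ to $\mathcal B$.

Every decision depends only on $\mathbf u_0$ and the values already read. Given these, $z_t\sim\mathcal{CN}(\mu_t,\varepsilon^2r_t^2)$. From now on $\mathcal B$ denotes the final set. It does not depend on $\mathbf E$.

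We claim that $|\mathcal B|=m$ is rare. The normalized innovations $\nu_t=(z_t-\mu_t)/(\varepsilon r_t)$ at successive reads are conditionally $\mathcal{CN}(0,1)$. A Chernoff bound gives $\sum_{t\in\mathcal B}|\nu_t|^2\le4m$, except with probability $e^{-m}$. If this holds and $|\mathcal B|=m$, then

$$
\sum_{t\in\mathcal B}\frac{\operatorname{dist}(z_t,\mathcal L_t)}{r_t}\le\varepsilon\sum_{t\in\mathcal B}(2L+|\nu_t|)\le3L\varepsilon m. \tag{10}
$$

Now fix any set of $m$ indices and use the unconditional law $\mathbf z\sim\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma)$. Given its predecessors in this set, $z_t$ has variance $r_t^2$, where $r_t$ is the corresponding distance for the fixed set. Integrating (F1) gives

$$
\mathbb E\Big[\exp\Big(-\frac{\operatorname{dist}(z_t,\mathcal L_t)}{3L\varepsilon r_t}\Big)\,\Big|\,\text{predecessors}\Big]\le9QL\varepsilon .
$$

By Markov's inequality, the fixed set satisfies the outer inequality in (10) with probability at most $(9eQL\varepsilon)^m$. A union bound over at most $(eT/m)^m$ sets gives $(9e^2/200)^m\le e^{-m}$. This proves the claim.

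**Step 2: Reproduce the selected samples exactly.** Let $\mathcal G$ be the event that $\|\boldsymbol\Sigma_{\mathcal A}^{-1/2}\mathbf E_{\mathcal A}\|\le1/4$ for all $|\mathcal A|\le m$. By (8), each of these matrices has i.i.d. columns of covariance $\preceq(9d^2/K)\mathbf I$. There are at most $e^{cm\lambda}\le e^{K/2}$ sets, and $cd\le1/4$ by (2). By (F3), $\mathcal G^c$ is rare. On $\mathcal G^c$, draw $\mathbf y'$ independently from $P_{\hat{\mathbf X}}$, which contributes zero divergence.

On $\mathcal G$, define

$$
\mathbf U=\mathbf F_{\mathcal B}^H\boldsymbol\Sigma_{\mathcal B}^{-1/2},\qquad\mathbf J=\boldsymbol\Sigma_{\mathcal B}^{-1/2}\mathbf E_{\mathcal B}.
$$

The columns of $\mathbf U$ are orthonormal. Let $\mathbf V$ be its first $K$ rows, and put

$$
\boldsymbol\theta=-\mathbf U(\mathbf I+\mathbf J\mathbf V)^{-1}\mathbf J\mathbf h,\qquad\mathbf z'=[\hat{\mathbf X},\ \mathbf I_T](\mathbf u+\boldsymbol\theta),
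$$

with $\boldsymbol\theta=\mathbf 0$ if $\mathcal B$ is empty. Let $\mathbf y'$ be the quantization of $\mathbf z'$.

The first $K$ entries of $\mathbf u+\boldsymbol\theta$ are $\mathbf h'=(\mathbf I+\mathbf V\mathbf J)^{-1}\mathbf h$, and $\boldsymbol\theta=-\mathbf U\mathbf J\mathbf h'$. Hence

$$
\mathbf z'-\mathbf z=\mathbf F\boldsymbol\theta+\mathbf E\mathbf h',\qquad\mathbf z'_{\mathcal B}-\mathbf z_{\mathcal B}=\boldsymbol\Sigma_{\mathcal B}^{1/2}(\mathbf U^H\boldsymbol\theta+\mathbf J\mathbf h')=\mathbf 0. \tag{11}
$$

**Step 3: Bound the divergence.** Fix $\mathbf E\in\mathcal G$ and consider the map

$$
\Phi(\mathbf u_0,\mathbf u_1)=(\mathbf u_0,\ \mathbf u_1+\boldsymbol\theta/\varepsilon).
$$

Its value determines $\mathbf u_0$ and $\mathbf z'$. By (11) and induction, running Step 1 on $(\mathbf u_0,\mathbf z')$, with the same $\mathbf F$, recovers $\mathcal B$. For fixed $\mathcal B$, the map is linear with complex determinant $\det(\mathbf I+\mathbf J\mathbf V)^{-1}\ne0$. Thus $\Phi$ is injective.

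If the value of $\Phi$ had the original Gaussian law, then $\mathbf y'$ would have law $P_{\hat{\mathbf X}}$. Data processing and a change of variables therefore bound the divergence by

$$
\mathbb E_{\mathbf u_0,\mathbf u_1}\Big[\frac{\|\boldsymbol\theta\|^2}{\varepsilon^2}+\frac2\varepsilon\operatorname{Re}(\mathbf u_1^H\boldsymbol\theta)+2\ln|\det(\mathbf I+\mathbf J\mathbf V)|\Big]. \tag{12}
$$

Fix $(\mathbf u_0,\mathbf u_1)$ and replace $\mathbf E$ by $\zeta\mathbf E$. The last two terms in (12) are harmonic in $\zeta$ on the closed unit disc and vanish at $\zeta=0$. Both the law of $\mathbf E$ and the event $\mathcal G$ are invariant under $|\zeta|=1$. These two terms therefore average to zero over $\mathbf E\in\mathcal G$.

For the first term, $\|\boldsymbol\theta\|\le2\|\mathbf J\mathbf h\|$ on $\mathcal G$. Since $\mathbf E$ is independent of $(\mathcal B,\mathbf h)$, we have $\mathbb E\|\mathbf J\mathbf h\|^2\le9md^2$. This proves the divergence bound.

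**Step 4: Check the other samples.** By (11), $y'_t=y_t$ for $t\in\mathcal B$. If $t\notin\mathcal B$ and $|\mathcal B|<m$, then $\operatorname{dist}(\mu_t,\mathcal L_t)>2L\varepsilon r_t$. Also $|z_t-\mu_t|\le L\varepsilon r_t$, except rarely. It remains to show that $|z'_t-z_t|\le L\varepsilon r_t$, except rarely.

Condition on $(\mathbf u_0,\mathbf u_1)$ with $t\notin\mathcal B$ and $\|\mathbf h\|^2\le2K$. The last condition fails only rarely. Choose $\mathbf v$ supported on $\mathcal B\cup\{t\}$, with $v_t=1$, such that $\mathbf v^H\mathbf F$ is orthogonal to the rows of $\mathbf F_{\mathcal B}$. Then $\|\mathbf v^H\mathbf F\|\le r_t$ and $\mathbf v^H\mathbf F\boldsymbol\theta=0$. By (11),

$$
z'_t-z_t=\boldsymbol\omega(\mathbf I+\mathbf V\mathbf J)^{-1}\mathbf h,\qquad\boldsymbol\omega=\mathbf v^H\mathbf E .
$$

By (8), the entries of the row vector $\boldsymbol\omega$ are i.i.d. Gaussian with variance at most $9d^2r_t^2/K$.

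Gaussian regression gives $\mathbf J=\mathbf p\boldsymbol\omega+\mathbf J_0$, with $\mathbf p$ deterministic and $\mathbf J_0$ independent of $\boldsymbol\omega$. The column covariance of $\mathbf p\boldsymbol\omega$ is dominated by that of $\mathbf J$. By (F3), outside a rare event, $\|\mathbf p\boldsymbol\omega\|\le1/4$ and $\|\mathbf J_0\|\le1/2$.

In that case $\mathbf R=(\mathbf I+\mathbf V\mathbf J_0)^{-1}$ has norm at most $2$, and the Sherman–Morrison formula gives

$$
z'_t-z_t=\frac{\boldsymbol\omega\mathbf R\mathbf h}{1+\boldsymbol\omega\mathbf R\mathbf V\mathbf p}.
$$

The denominator has modulus at least $1/2$. Given $\mathbf J_0$ with $\|\mathbf J_0\|\le1/2$, the numerator is centered Gaussian with variance at most $72d^2r_t^2$. Hence, outside a rare event,

$$
|z'_t-z_t|\le18dLr_t<L\varepsilon r_t .
$$

This proves Lemma 4. ∎

### 3. Completing the proof

By Lemma 4 and (F2), every antenna satisfies

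$$
I(\mathbf X;\mathbf y|\mathbf M,\hat{\mathbf X})\le I(\mathbf X;\mathbf y'|\mathbf M,\hat{\mathbf X})+H(\mathbf y|\mathbf y')\le\frac{36md^2}{\varepsilon^2}+cT\lambda\Theta^{-10}.
$$

Our choice of $d$ makes the sum over the $N$ antennas at most $cKT$. Also $d^{-2}\le c\lambda^5NTQ^2/K^2$. Combining (F4) and (9) gives

$$
I(\mathbf X;\mathbf Y)\le KT\Big[\ln\frac{NTQ^2}{K^2}+6\ln\lambda+c\Big].\qquad∎
$$
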